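\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ox}{\overline{x}}
\newcommand{\tr}{\intercal}

\title{Online Covering with Convex Objectives:\\ Sharp Ratios and Non-Monotone Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online convex covering, the constraints of the program
\[ \min\,\{f(x)\mid Ax\ge \mathbf 1,\ x\ge 0\} \]
are revealed one by one, and $x\in\RR^n$ has to stay feasible without any coordinate being lowered. Buchbinder, Chen, Gupta, Nagarajan and Naor proved a competitive ratio of about $(8p\ln d)^p$ when $f$ has degree $p$ and a monotone gradient, and the rows of $A$ have at most $d$ non-zeros. We prove the ratio $(1+o(1))(p\ln d)^p$, which is optimal for every fixed $p$ as $d\to\infty$. It holds for a larger class of objectives: a monotone-gradient function of degree $p$ may be applied to arbitrary submodular seminorms, such as $\ell_q$-norms of overlapping sets of variables.

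\medskip
As applications we obtain the optimal ratios $O(\log d)$ for sums of $\ell_q$-norms, $O(\log K\log d)$ for any symmetric norm of $K$ packing constraints, and $O(\log n)$ for any symmetric norm of the variables. Some structure is necessary for such bounds. For arbitrary monotone norms we prove a lower bound of $\Omega(n^{1/3})$, already when $d=2$, and give an $O(\sqrt n)$-competitive algorithm.
\end{abstract}

\section{Introduction}

This paper is about the covering program
\begin{equation}\label{eq:cov}
\min\,\{f(x)\ :\ Ax\ge \mathbf 1,\ x\ge 0\},
\end{equation}
where $A$ is non-negative and $f:\RR^n_+\to\RR_+$ is continuous and non-decreasing with $f(0)=0$. The objective is known in advance and the rows of $A$ arrive online. After each arrival the algorithm must restore feasibility, and it may only raise coordinates of $x$. We are given a bound $d\ge2$ on the number of non-zeros in a row. A function has \emph{degree at most $p$} if $f(\lambda x)\le\lambda^pf(x)$ for all $\lambda\ge1$. For differentiable $f$ this is the usual condition $x^\tr\nabla f(x)\le pf(x)$.

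The main theorem of Buchbinder et al.~\cite{BCGNN14} treats convex $f$ with a \emph{monotone gradient}, meaning that $x\le x'$ implies $\nabla f(x)\le\nabla f(x')$. For degree $p$ it gives the competitive ratio $(4p\ln(1+2d^2))^p$. The hypothesis is restrictive: it fails even for a sum of Euclidean norms. We weaken the hypothesis, find the optimal constant, and show what happens when the hypothesis is dropped altogether.
\begin{itemize}
\item Let $f(x)=g(\varphi_1(x),\dots,\varphi_K(x))$, where $g$ is convex with a monotone gradient and degree at most $p$, and the $\varphi_k$ are submodular seminorms (defined in \S\ref{sec:framework}). We give a deterministic algorithm with competitive ratio
\begin{equation}\label{eq:main}
(p\Lambda)^p,\qquad\text{where}\quad \Lambda=\ln d+2\ln\ln d+O(1)
\end{equation}
(Theorem~\ref{thm:main}). The choice $\varphi_k(x)=x_k$ is the setting of~\cite{BCGNN14}, and $\Lambda<4\ln(1+2d^2)$ for every $d$. No randomized algorithm beats $(1-o(1))(p\ln d)^p$, even in that setting (Theorem~\ref{thm:sharp}).

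\item For an arbitrary convex $f$ of degree at most $p$ we give a $(10\sqrt n)^p$-competitive algorithm (Theorem~\ref{thm:sqrt}). We also prove a lower bound of $\Omega(n^{1/3})^p$, which holds for the $p$th power of a norm and constraints of the form $x_i+x_j\ge1$ (Theorem~\ref{thm:cube}). Nagarajan and Shen~\cite{NS17} asked for the right ratio for general norms. These two theorems show that it is polynomial in $n$.
\end{itemize}

The first result improves the best known ratios for several families of norms.
\begin{itemize}
\item \emph{Sums and $\ell_p$-norms of $\ell_q$-norms.} For $f(x)=\sum_e c_e\|x(S_e)\|_{q_e}$ with arbitrary sets $S_e$, the ratio is $\Lambda$. The previous bound~\cite{NS17} was $O(\log d+\log\max_e|S_e|+\log\rho)$, where $\rho$ is the ratio between the largest and smallest positive entries of $A$. Replacing the sum by an $\ell_p$-norm gives $p\Lambda$.

\item \emph{Symmetric norms of packing constraints.} For any monotone symmetric norm of $K$ non-negative linear forms, or of $K$ submodular seminorms, the ratio is $O(\log K\log d)$. This is optimal already for the maximum of linear forms. For linear forms, the results of~\cite{KMS24} give $O(\log^2K\log d)$.

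\item \emph{Symmetric norms of the variables.} The ratio is $O(\min\{\log n,\sqrt{\log n}\cdot\log d\})$, and the bound $O(\log n)$ is optimal. The previous bounds were $O(\log^2n\log d)$ in general~\cite{KMS24} and a non-constructive $O(\log n\log d)$ for set cover constraints~\cite{KMPS26}.
\end{itemize}

We do not determine the exponent for general norms, which lies between $1/3$ and $1/2$. Also, our analysis compares the algorithm directly with the optimum and maintains no dual solution. It therefore does not address the online packing problem of~\cite{BCGNN14}.

\paragraph{Bibliographic Note:} The paper~\cite{BCGNN14} was merged with the concurrent works~\cite{ACP14,CHK15} into~\cite{ABC16}, where the covering guarantee is stated as $O(p\log d)^p$. Our algorithm is a discrete version of the update rule of~\cite{BCGNN14} with a smaller additive term. The new ingredient is the analysis.

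\subsection{Techniques and Paper Outline}

The analysis in~\cite{BCGNN14} bounds every gradient met during the run by the final one. Without monotone gradients such a pointwise bound can lose a polynomial factor~\cite{NS17}. In \S\ref{sec:framework} we instead fix an optimum $x^*$ and, for each $u>0$, consider the cost paid for raising variables $x_j$ while they are below $ux_j^*$. By submodularity this cost telescopes, in whatever order the variables move. On the other hand, a weighted average of these truncated costs accounts for nearly all that the algorithm pays. The weight is essentially the derivative of the entropic potential familiar from projection-based analyses such as~\cite{BGMN19}. The matching lower bound composes two standard nested instances, as do the bounds of~\cite{ABFP13,ACP14}, with sizes tuned to give the exact constant.

In \S\ref{sec:apps} we replace a symmetric norm by a separable function whose breakpoints depend on the norms of indicator vectors. Approximating the norm first and then solving the approximate problem would cost one logarithm for each step. Our choice of breakpoints makes the two losses add instead of multiply.

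The lower bound in \S\ref{sec:general} starts from a binary tree of two-way choices, which needs exponentially many variables. We hash the tree into polynomially many variables so that different branches overlap very little.

\subsection{Related Work}

For linear objectives, Buchbinder and Naor~\cite{BN09} gave the ratio $O(\log n)$, and Gupta and Nagarajan~\cite{GN14} improved it to $O(\log d)$. Azar et al.~\cite{ABFP13} introduced online mixed packing and covering. Azar, Cohen and Panigrahi~\cite{ACP14} proved a deterministic lower bound of $\Omega(p\log(d/\log K))$ for the $\ell_p$-norm of $K$ packing constraints when $p\le\log K$.

Kesselheim, Molinaro and Singla~\cite{KMS24} call a norm \emph{$p$-supermodular} if its $p$th power has increasing marginals. They show that symmetric norms are $O(\log n)$-approximated by $O(\log n)$-supermodular ones, and conjecture a polylogarithmic version for all monotone norms. Corollary~\ref{cor:conj} refutes this conjecture. For a $p$-supermodular norm of $q$-supermodular inner norms they obtain the ratio $O(pq\log^2(d\rho\gamma))$, where $d$ also bounds the supports of the inner norms and $\gamma$ measures the spread of their weights. Their class of inner norms differs from ours, but both contain the $\ell_q$-norms. Integral versions of these problems are studied in~\cite{KMPS25}.

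The closest recent work is by Kesselheim, Molinaro, Patton and Singla~\cite{KMPS26}. By a minimax argument they show that $O(\log d)$-competitive algorithms exist for fractional set cover with Lov\'asz extension or Orlicz norms, along with the bound for symmetric norms quoted above. Lov\'asz extension norms are submodular, so Theorem~\ref{thm:main} gives an explicit algorithm for them, under general covering constraints.

Submodular norms were introduced to online optimization by Patton, Russo and Singla~\cite{PRS23}. The reduction of symmetric norms to $\Top_k$ norms at dyadic values of $k$ is standard; see~\cite{CS19}. In a related vein, Qiu~\cite{Qiu12} showed that constants in martingale inequalities can grow polynomially with the dimension of a monotone norm. His construction uses iterated $\ell_p(\ell_q)$ norms and differs from ours.

\section{The General Framework}\label{sec:framework}

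We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

\begin{assumption}\label{asm}
The objective is $f(x)=g(\varphi(x))$ with $\varphi=(\varphi_1,\dots,\varphi_K)$, where:
\begin{itemize}
\item $g:\RR_+^K\to\RR_+$ is continuous and convex with $g(0)=0$. It has subgradients $\nabla g(v)\ge0$ such that $v\le v'$ implies $\nabla g(v)\le\nabla g(v')$.
\item Each $\varphi_k:\RR^n_+\to\RR_+$ is continuous and non-decreasing with $\varphi_k(0)=0$. It is \emph{submodular}: $\varphi_k(x\vee y)+\varphi_k(x\wedge y)\le\varphi_k(x)+\varphi_k(y)$.
\end{itemize}
\end{assumption}

If $\varphi_k$ is also convex and positively homogeneous, we call it a \emph{submodular seminorm}. Non-negative linear forms are examples. So are weighted $\ell_q$-norms of subsets of the variables, being concave functions of separable sums. So is the Lov\'asz extension $\int_0^\infty F(\{j:x_j>\theta\})\,d\theta$ of a monotone submodular set function with $F(\emptyset)=0$. The last example includes $\Top_k(x)$, the sum of the $k$ largest coordinates.

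For an integer parameter $s\ge2$, put
\[
\eta=\frac1{sd},\qquad \kappa=\frac{s(s+1)}{(s-1)^2},\qquad w(u)=\frac{(1-u/s)_+}{u+\eta}\quad(u\ge0).
\]
The function $w$ is non-increasing, and $|w'(u)|=(1+\eta/s)/(u+\eta)^2$ on $(0,s)$. Define
\[ \Lambda=\min_{s\ge2}\ \kappa\ln(1+s^2d). \]
Unless stated otherwise, $s$ is the minimizer. Taking $s=\lceil\ln d\rceil+1$ gives $\Lambda\le\ln d+2\ln\ln d+O(1)$. Taking $s=6$ gives $\Lambda\le1.68\ln(1+36d)\le3.36\ln(1+2d^2)$ for all $d\ge2$.

\subsection{The Algorithm}

The algorithm starts at $x=0$ and ignores constraints that already hold. It uses no derivatives, so the objective need not be smooth and may have flat regions.

\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\textbf{Fractional Algorithm.} In round $t$, with violated constraint $a^\tr x\ge1$:
\begin{itemize}
\item Let $R=\min\{f(z): z\ge x,\ a^\tr z\ge1\}$. If $R=0$, move to a minimizer and end the round.
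\item Otherwise repeat \emph{sweeps}. A sweep fixes the step
\[ h=\frac{\max\{R,f(x)\}}{(s+1)\,t(t+1)} \]
and then gives one \emph{turn} to each $j$ with $a_j>0$.
\item In its turn, $x_j$ alone is raised until the first moment at which either
\begin{itemize}
\item $a^\tr x=1$, which ends the round; or
\item the increase of $f$ during this turn equals $h\,(a_jx_j+\eta)$, where $x_j$ is the current value.
\end{itemize}
\end{itemize}
\end{minipage}}
\medskip

The \emph{cost} of a turn or sweep is the increase of $f$ during it. A sweep is \emph{complete} if the constraint is still violated at its end. Let $\ox$ be the final solution, let $\mu=\nabla g(\varphi(\ox))$, and let $Y$ be the sum of $h$ over all complete sweeps.

\begin{obs}\label{obs}
Every round terminates with its constraint satisfied, and $f(\ox)\le\frac{s+1}{s-1}\,Y$.
\end{obs}

\begin{proof}
A complete sweep costs at least $\eta h$. So $O(s^2dt^2)$ complete sweeps bring $f(x)$ up to $R$, and from then on the same number of sweeps doubles it. The moving coordinates satisfy $x_j\le1/a_j$, so $f(x)$ is bounded during the round. Hence the round ends, after $O(s^2dt^2\log(2F/R))$ sweeps if $F$ is the value of $f$ at its end.

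A turn that ends at value $x_j$ costs at most $h(a_jx_j+\eta)$. Therefore a sweep costs at most $h(1+d\eta)=h(1+1/s)$. Round $t$ has at most one incomplete sweep. As $R$ and $f(x)$ are at most $f(\ox)$, that sweep costs at most $f(\ox)/(s\,t(t+1))$. Rounds with $R=0$ are free. Summing gives $f(\ox)\le(1+1/s)Y+f(\ox)/s$.
\end{proof}

The proof would work with any positive lower bound on $R$ in place of $R$. The next claim is the only place where the structure of $f$ is used.

\begin{claim}\label{cl:trunc}
Let $z\in\RR^n_+$. The turns at whose end the raised variable satisfies $x_j\le z_j$ have total cost at most $\mu^\tr\varphi(z)$.
\end{claim}

\begin{proof}
Suppose that such a turn moves the solution from $y$ to $y'$. The two vectors differ only in coordinate $j$, and $y_j\le y'_j\le z_j$. Hence $y\vee(y'\wedge z)=y'$ and $y\wedge(y'\wedge z)=y\wedge z$. By submodularity,
\[ 0\le\varphi(y')-\varphi(y)\le\varphi(y'\wedge z)-\varphi(y\wedge z) \]
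coordinatewise. Since $g$ is convex and $0\le\nabla g(\varphi(y'))\le\mu$,
\[
f(y')-f(y)\le\nabla g(\varphi(y'))^\tr\big(\varphi(y')-\varphi(y)\big)\le\mu^\tr\varphi(y'\wedge z)-\mu^\tr\varphi(y\wedge z).
\]
During the run, $\mu^\tr\varphi(x\wedge z)$ starts at $0$, never decreases, and never exceeds $\mu^\tr\varphi(z)$. Summing over the turns proves the claim.
\end{proof}

Fix any $x^*$ that satisfies all the constraints. If a turn of a variable with $x_j^*>0$ ends at value $x_j$, its \emph{level} is $x_j/x_j^*$. Its \emph{weighted cost} is its cost times $w(x_j/x_j^*)$. All other turns have weighted cost $0$.

\begin{claim}\label{cl:sweep}
A complete sweep with step $h$ has weighted cost at least $(1-1/s)\,h$.
\end{claim}

\begin{proof}
For each $j$ with $b_j:=a_jx_j^*>0$, let $u_j$ be the level of its turn. Feasibility of $x^*$ gives $\sum_jb_j\ge1$, and completeness gives $\sum_jb_ju_j<1$. The turn of $j$ has weighted cost
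\[
h\,\frac{b_ju_j+\eta}{u_j+\eta}\,(1-u_j/s)_+\ \ge\ h\min\{b_j,1\}\,(1-u_j/s)_+ .
\]
If some $b_j\ge1$, then $u_j<1$ and this single turn suffices. Otherwise the total is at least $h\sum_jb_j(1-u_j/s)\ge h(1-1/s)$.
\end{proof}

\begin{thm}\label{thm:main}
Under Assumption~\ref{asm}, the following hold for every feasible $x^*$.
\begin{enumerate}
\item[(a)] For any choice of $s\ge2$, we have $f(\ox)\le\kappa\int_0^s\mu^\tr\varphi(ux^*)\,|w'(u)|\,du$.
\item[(b)] If the $\varphi_k$ are submodular seminorms, then $f(\ox)\le\Lambda\,\mu^\tr\varphi(x^*)$.
\item[(c)] If in addition $g$ has degree at most $p$, where $p\ge1$, then $f(\ox)\le(p\Lambda)^pf(x^*)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I(u)$ be the total cost of the turns of level at most $u$. Since $w(u_0)=\int_{u_0}^s|w'(u)|\,du$ for $u_0\le s$, the total weighted cost equals $\int_0^sI(u)|w'(u)|\,du$. By Claim~\ref{cl:sweep} this is at least $(1-1/s)Y$. By Claim~\ref{cl:trunc} with $z=ux^*$, we have $I(u)\le\mu^\tr\varphi(ux^*)$. Together with Observation~\ref{obs}, this proves (a).

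For (b), use $\varphi(ux^*)=u\varphi(x^*)$ and
\[
\int_0^su\,|w'(u)|\,du=\int_0^sw(u)\,du\le\ln(1+s/\eta)=\ln(1+s^2d).
\]

For (c), write $v=\varphi(\ox)$ and $v^*=\varphi(x^*)$. For $\lambda>1$ we have $g(v)+(\lambda-1)\mu^\tr v\le g(\lambda v)\le\lambda^pg(v)$. Letting $\lambda\to1$ gives $\mu^\tr v\le pg(v)$. By convexity and (b),
\[
(p\Lambda)^pg(v^*)\ \ge\ g(p\Lambda v^*)\ \ge\ g(v)+p\Lambda\,\mu^\tr v^*-\mu^\tr v\ \ge\ g(v).\qedhere
\]
\end{proof}

\subsubsection{Objectives with Monotone Gradients}

The guarantee in~\cite{BCGNN14} is stated without reference to a degree. Theorem~\ref{thm:main} improves it in that form as well.

\begin{cor}
Let $f$ be convex and differentiable with a monotone gradient. For every $\delta>0$,
\[
\frac{\OPT}{f(\ox)}\ \ge\ \inf_z\left(\frac1\Lambda\min_{\ell}\frac{\nabla_\ell f(\delta z)}{\nabla_\ell f(z)}-\frac{(\delta z)^\tr\nabla f(\delta z)-f(\delta z)}{f(z)}\right),
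\]
where $z$ and $\ell$ range over the values for which the denominators are positive.
\end{cor}

\begin{proof}
Take $g=f$ and $\varphi(x)=x$, and let $m$ be the inner minimum at $z=\ox$. Part (b) gives $\nabla f(\delta\ox)^\tr x^*\ge m\,\nabla f(\ox)^\tr x^*\ge mf(\ox)/\Lambda$. Substitute this into $f(x^*)\ge f(\delta\ox)+\nabla f(\delta\ox)^\tr(x^*-\delta\ox)$ and divide by $f(\ox)$.
\end{proof}

The corresponding bound in~\cite{BCGNN14} has $4\ln(1+2d^2)$ in place of $\Lambda$.

\subsection{A Matching Lower Bound}

All our lower bounds hold for randomized algorithms against an oblivious adversary. Let $H_m$ denote the $m$th harmonic number.

\begin{thm}\label{thm:sharp}
Fix $p\ge1$. As $d\to\infty$, every algorithm has ratio at least $(1-o(1))(p\ln d)^p$ on objectives $\|Px\|_p^p$ with $P$ non-negative.
\end{thm}

\begin{proof}
Take integers $K,r$ with $Kr\le d$ and sizes $\gamma_1,\dots,\gamma_K>0$. The variables are $x_{q,k,i}$, for jobs $q\in[K]$, machines $k\in[K]$ and $i\in[r]$. The load of machine $k$ is $(Px)_k=\sum_{q,i}\gamma_qx_{q,k,i}$. Draw independent uniform permutations $\pi$ of $[K]$ and $\sigma_1,\dots,\sigma_K$ of $[r]$. For $q=K,\dots,1$, and for each $q$ for $\ell=r,\dots,1$, present the constraint
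\[ \sum_{k\in\pi([q])}\ \sum_{i\in\sigma_q([\ell])}x_{q,k,i}\ge1 . \]
Setting $x_{q,\pi(q),\sigma_q(1)}=1$ for all $q$ is feasible and puts load $\gamma_q$ on machine $\pi(q)$.

Fix $m\le q$ and condition on the input up to constraint $(q,\ell)$. The pair $(\pi(m),\sigma_q(\ell))$ is then uniform on $\pi([q])\times\sigma_q([\ell])$. So $x_{q,\pi(m),\sigma_q(\ell)}$ already has expectation at least $1/(q\ell)$ after this constraint, and
\begin{equation}\label{eq:load}
\E\,(P\ox)_{\pi(m)}\ \ge\ H_r\sum_{q=m}^K\frac{\gamma_q}{q}.
\end{equation}
Let $\gamma_q=q^{-1/p}$, so that $\OPT\le H_K$. The sum in~\eqref{eq:load} is at least $p\,(m^{-1/p}-(K+1)^{-1/p})$. Jensen's and Bernoulli's inequalities give
\[
\E\|P\ox\|_p^p\ \ge\ (pH_r)^p\sum_{m=1}^K\frac1m\Big(1-p\Big(\frac m{K+1}\Big)^{1/p}\Big)\ \ge\ (pH_r)^p\,(H_K-p^2),
\]
where we used $\sum_{m\le K}m^{1/p-1}\le pK^{1/p}$. Choose $K=\lceil\ln d\rceil$ and $r=\lfloor d/K\rfloor$.
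\end{proof}

With all $\gamma_q=1$, inequality~\eqref{eq:load} for $m=1$ gives the lower bound $H_KH_{\lfloor d/K\rfloor}$ for the objective $\|Px\|_\infty$. This is $\Omega(\log K\log d)$ when $d\ge K^2$. For $K=1$ and $d=n$ it is the classical bound $H_n$ for $\|x\|_1$.

\section{Applications}\label{sec:apps}

All norms below are monotone. A norm is \emph{symmetric} if it is invariant under permutations of the coordinates.

Some of our algorithms need an estimate of the optimum, which we supply by the usual doubling argument. Let $f$ be convex of degree at most $p$. If $f$ vanishes on the $j$th unit vector, then $x_j$ can be raised at no cost, and constraints containing it can be satisfied and discarded. So we may assume that $f(x)>0$ for $x\ne0$. Write $C_B=\{x\ge0:f(x)\le B\}$.

\begin{lemma}\label{lem:double}
Let $\alpha\ge1$. Suppose that for each $B>0$ some online algorithm keeps its solution in $\alpha C_B$ as long as $C_B$ contains a feasible point. Then there is a $(4\alpha)^p$-competitive algorithm.
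\end{lemma}

\begin{proof}
Open a phase at the first constraint, and again whenever the current optimum exceeds the current $B$. At the start of a phase, set $B$ to $2^p$ times the current optimum and start a fresh copy of the algorithm. Output the sum of the solutions of all phases. Consecutive budgets satisfy $B'\ge2^pB$, so $2C_B\subseteq C_{B'}$. By convexity the output lies in $2\alpha C_B$ for the last budget $B$, and this budget is at most $2^p\,\OPT$.
\end{proof}

\subsection{Norms of Submodular Seminorms}

\begin{thm}\label{thm:outer}
Let $f(x)=N(\varphi_1(x),\dots,\varphi_K(x))$, where $N$ is a norm and the $\varphi_k$ are submodular seminorms. If $N$ is the $\ell_p$-norm with $p<\infty$, there is a $p\Lambda$-competitive algorithm. For every $N$ there is a $2\sqrt K\Lambda$-competitive algorithm.
\end{thm}

\begin{proof}
For the first part, apply Theorem~\ref{thm:main}(c) with $g(v)=\sum_kv_k^p$ and take $p$th roots.

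For the second part, extend $N$ to $\RR^K$ by taking absolute values. By John's theorem~\cite{John48}, the ellipsoid of largest volume inside the unit ball is unique, and its dilate by $\sqrt K$ contains the ball. By uniqueness it is invariant under sign changes, and hence axis-parallel. So there is a function $g(v)=\sum_kc_kv_k^2$ with $N\le\sqrt g\le\sqrt KN$. Apply Theorem~\ref{thm:main}(c) with $p=2$.
\end{proof}

The case $p=1$ gives the ratio $\Lambda$ for sums of $\ell_q$-norms.

\subsection{Symmetric Norms of Packing Constraints}

We first set up a proxy for a symmetric norm $\|\cdot\|$ on $\RR^M$. Let $L=\lfloor\log_2M\rfloor+1$ and $k^*=2^{L-1}>M/2$, and let $D=\{1,2,4,\dots,k^*\}$. Let $1/\tau_k$ be the norm of a $0/1$ vector with $k$ ones. Monotonicity and the triangle inequality give
\begin{equation}\label{eq:tau}
\tau_{2k}\le\tau_k\le2\tau_{2k}\qquad(k,2k\in D).
\end{equation}
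Keeping only the $k$ largest coordinates of $y\ge0$ and averaging over their permutations shows that
\begin{equation}\label{eq:top}
\Top_k(y)\le k\tau_k\|y\| .
\end{equation}
Given intervals $J_k$ ($k\in D$) that partition a half-line $[\theta,\infty)\subseteq\RR_+$, define
\[
G(t)=\sum_{k\in D}\frac{|[0,t]\cap J_k|}{k\tau_k},\qquad \Psi(y)=\sum_{i=1}^MG(y_i),
\]
where $|\cdot|$ denotes length.

\begin{claim}\label{cl:slice}
If $|J_k|\le\beta\tau_k$ for all $k\ge2$, then $\|y\|\le2\theta/\tau_{k^*}+\beta L+\Psi(y)$ for all $y\ge0$.
\end{claim}

\begin{proof}
Let $y^{(k)}_i=|[0,y_i]\cap J_k|$. Then $y\le\theta\mathbf 1+\sum_ky^{(k)}$, and $\|\theta\mathbf 1\|\le2\theta/\tau_{k^*}$. The polytope $\{z\in[0,1]^M:\sum_iz_i\le k\}$ has $0/1$ vertices, so all its points have norm at most $1/\tau_k$. By scaling,
\[
\|y^{(k)}\|\le\frac{\max\{\|y^{(k)}\|_\infty,\ \|y^{(k)}\|_1/k\}}{\tau_k}\le\beta+\frac{\|y^{(k)}\|_1}{k\tau_k}.
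\]
The last step also holds for $k=1$, because the second term then attains the maximum. Now sum over $k$.
\end{proof}

\begin{thm}\label{thm:symouter}
Let $\|\cdot\|$ be a symmetric norm on $\RR^K$ with $K\ge2$, and let the $\varphi_k$ be submodular seminorms. There is an $O(\log K\log d)$-competitive algorithm for $f(x)=\|\varphi(x)\|$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:double} and scaling, we may assume that some feasible $x^*$ has $\|\varphi(x^*)\|\le1$. It then suffices to keep $\|\varphi(x)\|=O(\Lambda L)$.

Take $M=K$, $\theta=0$ and $\beta=4\Lambda$. Starting from $0$, lay out left-closed, right-open intervals in the order $J_{k^*},J_{k^*/2},\dots,J_1$. For $k\ge2$ the interval $J_k$ has length $\beta\tau_k$, and $J_1$ is unbounded. By~\eqref{eq:tau}, the slopes $1/(k\tau_k)$ of $G$ are non-decreasing from left to right. So $g=\Psi$ satisfies Assumption~\ref{asm}, with right derivatives as the subgradient. Run the algorithm on $\Psi(\varphi(x))$, and put $y=\varphi(\ox)$ and $y^*=\varphi(x^*)$.

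Let $n_k$ be the number of coordinates of $y$ that lie in $J_k$. By~\eqref{eq:top}, any $n_k$ coordinates of $y^*$ sum to at most $\max\{1,n_k/k\}\,k\tau_k$. Hence
\[ \mu^\tr y^*\le L+\sum_{k\in D}n_k/k . \]
If $y_i\in J_k$ with $k<k^*$, then $[0,y_i]$ contains $J_{2k}$, so $G(y_i)\ge\beta/(2k)$. Also $n_{k^*}/k^*\le2$. Thus $\sum_kn_k/k\le2+2\Psi(y)/\beta$. Theorem~\ref{thm:main}(b) now gives
\[ \Psi(y)\le\Lambda(L+2)+\tfrac12\Psi(y). \]
By Claim~\ref{cl:slice}, $\|y\|\le4\Lambda L+2\Lambda(L+2)\le10\Lambda L$.
\end{proof}

\subsection{Symmetric Norms of the Variables}

When the norm is applied to $x$ itself, the proxy can serve as the inner function, and then it need not be convex.

\begin{thm}\label{thm:syminner}
For every symmetric norm $f(x)=\|x\|$ on $\RR^n$ with $n\ge2$, there is an algorithm with competitive ratio $O(\min\{\log n,\ \sqrt{\log n}\cdot\log d\})$.
\end{thm}

\begin{proof}
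Take $M=n$. We give one algorithm for each bound.

\emph{The bound $O(\log n)$.} By Lemma~\ref{lem:double} we may assume that some feasible $x^*$ has $\|x^*\|\le1$. Let $J_1=[2\tau_1,\infty)$, and let $J_k=[2\tau_k,2\tau_{k/2})$ for $k\ge2$. Then $\theta=2\tau_{k^*}$, and by~\eqref{eq:tau} we can take $\beta=2$. The function $\Psi$ is separable and therefore submodular. Run the algorithm on $\Psi$, with $K=1$, $g(v)=v$ and $s=2$. Here $\kappa|w'(u)|\le7/u^2$, so Theorem~\ref{thm:main}(a) gives
\[ \Psi(\ox)\le7\int_0^2\Psi(ux^*)\,\frac{du}{u^2}. \]

Consider the term of $G(ux^*_j)$ that belongs to $J_k$, for $u\le2$. It vanishes for $k=1$, because $x_j^*\le\tau_1$. For $k\ge2$ it is at most $2/k$, and it vanishes unless $u>2\tau_k/x_j^*$. Its contribution to the integral is therefore $0$ if $x_j^*\le\tau_k$, and at most $x_j^*/(k\tau_k)$ otherwise. By~\eqref{eq:top}, fewer than $k$ coordinates of $x^*$ exceed $\tau_k$, and they sum to at most $k\tau_k$. So each $k$ contributes at most $1$ in total, and $\Psi(\ox)\le7L$. Claim~\ref{cl:slice} gives $\|\ox\|\le4+9L$.

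\emph{The bound $O(\sqrt{\log n}\cdot\log d)$.} Let $Z$ be the set of vectors $z_1\ge\dots\ge z_n\ge0$ in the dual unit ball, with $z_j=0$ for $j>n$. Then $\|x\|=\max_{z\in Z}\sum_jz_jx_j^\downarrow$, where $x^\downarrow$ is $x$ sorted in non-increasing order. Define a monotone norm on $\RR^D$ by
\[ N(v)=\max_{z\in Z}\sum_{k\in D}(z_k-z_{2k})\,|v_k|. \]
Let $j'$ be the least power of two that is at least $j$, so that $j\le j'\le2j-1$. Then
\[ \sum_{k\in D}(z_k-z_{2k})\Top_k(x)=\sum_jz_{j'}x_j^\downarrow . \]
The right side is at most $\sum_jz_jx_j^\downarrow$, and at least $\sum_jz_{2j-1}x_j^\downarrow\ge\frac12\sum_jz_jx_j^\downarrow$. Hence $N((\Top_k(x))_{k\in D})$ lies between $\|x\|/2$ and $\|x\|$. Theorem~\ref{thm:outer} with $K=L$ gives the ratio $4\sqrt L\,\Lambda$.
\end{proof}

\section{Arbitrary Convex Objectives}\label{sec:general}

We now drop Assumption~\ref{asm}. For norms, Theorem~\ref{thm:outer} with $\varphi(x)=x$ gives $O(\sqrt n\log d)$, a bound that also follows from John's theorem and~\cite{BCGNN14}. We first remove the logarithm and allow any convex objective. We then show that a polynomial ratio is unavoidable.

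\subsection{An Algorithm}

The starting point of the algorithm is the one used in Lozanovskii's factorization~\cite{Loz69}.

\begin{thm}\label{thm:sqrt}
For every convex $f$ of degree at most $p$ there is a deterministic $(10\sqrt n)^p$-competitive algorithm.
\end{thm}

\begin{proof}
We use Lemma~\ref{lem:double}. The set $C=C_B$ is compact, convex and downward closed, and it contains a strictly positive point. Let $\xi$ maximize $\sum_j\ln\xi_j$ over $C$. First-order optimality gives $\sum_jz_j/\xi_j\le n$ for all $z\in C$. Let $c_j=\max\{z_j:z\in C\}$.

Start at $x=\sqrt n\,\xi$. While the current constraint $a^\tr x\ge1$ is violated, raise each $x_j$ at rate $c_ja_jx_j$. Then $\sum_jx_j/c_j$ grows at rate $a^\tr x\le1$. For a feasible $x^*\in C$, consider the potential
\[ \Phi=\sum_{j:\,x_j^*>0}\frac{x_j^*}{c_j}\,\Big(\ln\frac{2x_j^*}{x_j}\Big)_+ . \]
It decreases at rate $\sum_{j:\,x_j<2x_j^*}a_jx_j^*\ge1-a^\tr x/2\ge1/2$. Since $(\ln r)_+\le r/e$ and $x_j^*\le c_j$, its initial value is at most $\frac2{e\sqrt n}\sum_jx_j^*/\xi_j\le2\sqrt n/e$.

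So the total increase $\Delta=\ox-\sqrt n\,\xi$ satisfies $\sum_j\Delta_j/c_j\le4\sqrt n/e$. As $C$ contains $c_j$ times the $j$th unit vector, we get $\Delta\in(4\sqrt n/e)\,C$. Therefore $\ox\in(1+4/e)\sqrt n\,C\subseteq2.5\sqrt n\,C$.
\end{proof}

\subsection{A Polynomial Lower Bound}

Let $n\ge2$ and $T=\lfloor(n/2)^{1/3}\rfloor$. We use $2T^3$ of the variables, indexed by $[T]^3\times\{0,1\}$. A \emph{hash} $\chi$ assigns a value $\chi(v,i)\in[T]$ to every binary string $v$ of length less than $T$ and every $i\in[T]$. For $b\in\{0,1\}^T$, write $b_{<t}$ for its first $t-1$ bits, and define
\begin{align*}
S_b&=\{(t,i,\chi(b_{<t},i),\,b_t): t,i\in[T]\},\\
W_b&=\{(t,i,\chi(b_{<t},i),\,1-b_t): t,i\in[T]\}.
\end{align*}
The set $S_b$ will be the optimum, and $W_b$ will hold the variables that the algorithm raised in vain.

\begin{claim}\label{cl:hash}
There is a hash for which $|S_b\cap W_{b'}|\le5T$ for all $b,b'\in\{0,1\}^T$.
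\end{claim}

\begin{proof}
Choose all hash values independently and uniformly. If $b=b'$, the intersection is empty. Otherwise let $t_0$ be the first position in which $b$ and $b'$ differ. The intersection has no element with $t<t_0$, and it has $T$ elements with $t=t_0$.

The number of its elements with $t>t_0$ is at most the number $X$ of pairs $(t,i)$ with $t>t_0$ and $\chi(b_{<t},i)=\chi(b'_{<t},i)$. These events involve distinct hash values, so they are independent, and each has probability $1/T$. Thus $\E\,2^X\le(1+1/T)^{T^2}\le e^T$, and $\Pr[X\ge4T]\le(e/16)^T$. A union bound over at most $4^T$ pairs $(b,b')$ leaves a failure probability of at most $(e/4)^T<1$.
\end{proof}

Fix such a hash and define the monotone norm
\begin{equation}\label{eq:hard}
\|x\|=\max\Big\{\|x\|_\infty,\ \max_{b\in\{0,1\}^T}\sum_{j\in W_b}|x_j|\Big\}.
\end{equation}

\begin{thm}\label{thm:cube}
For every $p\ge1$, every algorithm for $f(x)=\|x\|^p$ has competitive ratio at least $(T/10)^p=\Omega(n^{1/3})^p$. This holds even if every constraint has the form $x_j+x_{j'}\ge1$ and no variable occurs twice.
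\end{thm}

\begin{proof}
Draw $b$ uniformly from $\{0,1\}^T$. In step $t=1,\dots,T$, present the $T$ constraints
\[ x_{(t,i,\chi(b_{<t},i),0)}+x_{(t,i,\chi(b_{<t},i),1)}\ge1\qquad(i\in[T]). \]
The indicator vector of $S_b$ is feasible, and by Claim~\ref{cl:hash} its norm is at most $5T$.

The algorithm's solution at the end of step $t$ is independent of $b_t$. Each constraint of this step has exactly one variable in $W_b$, and $b_t$ decides which one. So that variable has expected value at least $1/2$, both at that time and later. Hence $\E\|\ox\|\ge\E\sum_{j\in W_b}\ox_j\ge T^2/2$. Jensen's inequality gives $\E f(\ox)\ge(T^2/2)^p$, while $\OPT\le(5T)^p$ for every $b$.
\end{proof}

\begin{cor}\label{cor:conj}
If a $p$-supermodular norm $N$ satisfies $\|x\|\le N(x)\le\alpha\|x\|$ on $\RR^n_+$ for the norm~\eqref{eq:hard}, then $\alpha p=\Omega(n^{1/3})$.
\end{cor}

\begin{proof}
An objective with such an approximation admits an $O(\alpha p\log d)$-competitive algorithm~\cite{KMS24}. Apply this with $d=2$ and compare with the lower bound of Theorem~\ref{thm:cube} for the norm itself.
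\end{proof}

\end{document}
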